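\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\mm}{\mathrm}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Rayleigh--Taylor Instability for Classical
Solutions of the Inhomogeneous Navier--Stokes Equations
in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Zhao proved that a viscous incompressible fluid at rest in a
bounded domain is unstable in the class of classical solutions if its
density increases with height somewhere. We give a short proof of their
theorem. When the initial velocity is left free, the linearized operator
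has a right inverse that requires no compatibility condition. One
contraction then yields compatible initial data, the solution up to the
escape time, and a quadratic error estimate. The only results quoted in
the proof are standard facts about linear equations.
\end{abstract}

\section{Introduction}

Let a viscous incompressible fluid of variable density fill a bounded
domain $\Omega\subset\mathbb R^3$. Under uniform gravity, its density
$\rho$, velocity $u$ and pressure $p$ obey
\begin{equation}\label{NS}
\rho_t+u\cdot\nabla\rho=0,\qquad
\rho(u_t+u\cdot\nabla u)+\nabla p=\mu\Delta u-g\rho e_3,\qquad \dv u=0.
\end{equation}
Here the viscosity $\mu$ and the gravitational acceleration $g$ are
positive constants, and $e_3=(0,0,1)$. We fix a density profile
$\bar\rho=\bar\rho(x_3)$ with
\begin{equation}\label{RTcond}
\inf_\Omega\bar\rho>0,\qquad
\bar\rho'>0\ \text{ at some point of }\Omega .
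\end{equation}
The second requirement, the Rayleigh--Taylor (RT) condition, places
heavier fluid above lighter fluid in part of the domain. If
$\nabla\bar p=-g\bar\rho e_3$, then $(\bar\rho,0,\bar p)$ is an
equilibrium of \eqref{NS}. In terms of $\varrho=\rho-\bar\rho$ and
$q=p-\bar p$, the no-slip problem for \eqref{NS} becomes the
\emph{RT problem}
\begin{equation}\label{RT}
\left\{\begin{array}{l}
\varrho_t+u\cdot\nabla(\varrho+\bar\rho)=0,\\[1mm]
(\varrho+\bar\rho)(u_t+u\cdot\nabla u)+\nabla q
   =\mu\Delta u-g\varrho e_3,\\[1mm]
\dv u=0,\quad u|_{\partial\Omega}=0,\quad
(\varrho,u)|_{t=0}=(\varrho^0,u^0).
\end{array}\right.
\end{equation}
Its linearization at zero is
\begin{equation}\label{LRT}
\varrho_t+\bar\rho'u_3=0,\quad
\bar\rho u_t+\nabla q=\mu\Delta u-g\varrho e_3,\quad
\dv u=0,\quad u|_{\partial\Omega}=0.
\end{equation}

The linear theory goes back to Rayleigh \cite{Ray}, and Hwang--Guo
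\cite{HG} proved nonlinear instability for two-dimensional inviscid
flows. For \eqref{RT}, Jiang--Jiang \cite{JJ} found a fastest growing mode
of \eqref{LRT}, and obtained unstable strong solutions when
$\inf\bar\rho'>0$. Jiang \cite{J} removed this restriction. Both papers
use the bootstrap method of Guo--Strauss \cite{GS}; see also \cite{GHS}.

Classical solutions raise a further difficulty. Their initial data must
satisfy nonlinear compatibility conditions, which a growing mode violates
in general. Jang--Tice \cite{JT} met the same obstacle for the
Navier--Stokes--Poisson system, and corrected the mode by the implicit
function theorem. For \eqref{RT} it was overcome by Jiang--Zhao \cite{JZ};
related results are in \cite{JJZ,TW}. Once the growing mode is known, the
proof in \cite{JZ} has five parts: nonlinear energy estimates in $H^4$, a
local existence theorem in $H^4$, an iteration of Stokes problems that
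corrects the data, an $L^2$ error estimate as in \cite[Lemma 3.1]{J}, and
a continuation argument with two stopping times.

In this paper these five parts are replaced by one linear estimate and one
product estimate, which feed a single application of Banach's fixed point
theorem.

\subsection{Main result}

We write $H^i:=W^{i,2}(\Omega)$, with norm $\|\cdot\|_i$. As in \cite{JZ},
\begin{gather*}
H^i_0:=\{w\in H^i~|~w|_{\partial\Omega}=0\},\qquad
H^i_\sigma:=\{w\in H^i_0~|~\dv w=0\},\\
\underline H^i:=\Big\{w\in H^i~\Big|~\int_\Omega w\,\mm dx=0\Big\},\qquad
I_T:=(0,T),\qquad u_{\mm h}:=(u_1,u_2).
\end{gather*}

\begin{thm}\label{thm}
Assume that $\Omega$ is a bounded domain of class $C^5$ and that
$\bar\rho\in C^5(\overline\Omega)$ satisfies \eqref{RTcond}. There are
positive constants $\Lambda$, $m_0$, $\varepsilon$, $\delta_0$, $C$ and a
solution $e^{\Lambda t}(\tilde\varrho,\tilde u,\tilde q)$ of \eqref{LRT},
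with $(\tilde\varrho,\tilde u,\tilde q)\in
H^4_0\times H^4_\sigma\times\underline H^3$, such that the following holds
for every $\delta\in(0,\delta_0)$. Put
\[
T^\delta:=\frac1\Lambda\ln\frac{2\varepsilon}{m_0\delta}>0,\qquad
T:=T^\delta+1 .
\]
\begin{enumerate}
\item[(1)] There is $(u^{\mm r},q^{\mm r})\in H^4_\sigma\times\underline H^3$
with $\|u^{\mm r}\|_4+\|q^{\mm r}\|_3\leqslant C$ such that the data
\begin{equation}\label{data}
(\varrho^0,u^0,q^0):=\delta(\tilde\varrho,\tilde u,\tilde q)
+\delta^2(0,u^{\mm r},q^{\mm r})
\end{equation}
satisfy the compatibility conditions
\begin{alignat}{2}
&\dv\Big(u^0\cdot\nabla u^0+
\frac{\nabla q^0-\mu\Delta u^0+g\varrho^0e_3}{\varrho^0+\bar\rho}\Big)=0
&\quad&\text{in }\Omega,\label{comp1}\\
&\nabla q^0-\mu\Delta u^0+g\varrho^0e_3=0
&&\text{on }\partial\Omega.\label{comp2}
\end{alignat}
\item[(2)] With these data, \eqref{RT} has a unique classical solution
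$(\varrho,u,q)\in
C^0(\overline{I_T},H^4\times H^4_\sigma\times\underline H^3)$.
\item[(3)] At the escape time $T^\delta$,
\begin{equation}\label{escape}
\|\varrho(T^\delta)\|_{L^1},\ \|u_{\mm h}(T^\delta)\|_{L^1},\
\|u_3(T^\delta)\|_{L^1}\geqslant\varepsilon .
\end{equation}
\item[(4)] For $0\leqslant t\leqslant T$,
\begin{equation}\label{error}
\|\varrho(t)-\delta e^{\Lambda t}\tilde\varrho\|_3
+\|u(t)-\delta e^{\Lambda t}\tilde u\|_4
+\|q(t)-\delta e^{\Lambda t}\tilde q\|_3
\leqslant C\delta^2e^{2\Lambda t}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Assertions (1)--(3) are Theorem 1.1 of \cite{JZ}, with the same
hypotheses, growth rate and form of the data. The printed statement there
has $\delta^0$ for $\delta^2$ and lists $(u^{\mm r},q^{\mm r})$ before
$\delta$. We state it as it is proved in \cite[Proposition 2.3]{JZ}, where
the corrector depends on $\delta$ and is bounded uniformly in $\delta$.
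Remark \ref{rem:dep} shows that a corrector of the growing mode cannot in
general be independent of $\delta$. Assertion (4) sharpens the error bound
used in \cite{JZ}, which is $C(\delta e^{\Lambda t})^{3/2}$ in $L^2$. The
magnetohydrodynamic extension in \cite{JZ} is not considered here.
\end{rem}

We outline the proof. We seek $u=\delta e^{\Lambda t}\tilde u+w$ directly
on the whole interval $I_T$, and we do not prescribe $w(0)$. After
recalling the growing mode (Proposition \ref{pro:mode}), we show that for
every force $f$ one can choose $w(0)$, linearly in $f$, so that the
solution $w=Sf$ of the forced linearized problem is regular up to $t=0$
(Proposition \ref{pro:lin}). The forces are measured in an algebra that
involves only two space derivatives. This absorbs the loss of derivatives
in the transport equation, and the nonlinearity $\cN$ is Lipschitz
(Proposition \ref{pro:non}). Hence
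$u\mapsto\delta e^{\Lambda t}\tilde u+S\cN(u)$ is a contraction when
$\delta e^{\Lambda T}$ is small. The data \eqref{data} are read off from
the fixed point, and they are compatible because they are the trace of a
regular solution.

Several ingredients are borrowed. The variational construction of the mode
and its use to bound linear growth come from Guo--Tice \cite{GT} and
Jiang--Jiang \cite{JJ}. Contraction in exponentially weighted norms is the
idea of the Lyapunov--Perron method \cite{Hen}, which was applied to
inviscid flows by Lin--Zeng \cite{LZ} and, with stratification, by
Lin--Wang--Zeng \cite{LWZ}. Pr\"uss--Simonett \cite{PS} used maximal
regularity for the two-phase RT problem. Gaining regularity by
differentiating in time is classical; see \cite{Tem}. What we add is the
right inverse $S$ and the choice of spaces that lets one contraction do
all the nonlinear work.

\section{Proof of Theorem \ref{thm}}

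Below, $a\lesssim b$ means $a\leqslant cb$ with $c$ depending only on
$\Omega$, $\bar\rho$, $\mu$, $g$ and the mode fixed in Proposition
\ref{pro:mode}. In particular, $c$ never depends on $\delta$, $t$ or $T$.
We write $Jh(t):=\int_0^th(\tau)\,\mm d\tau$. Recall that $H^k$ is an
algebra embedded in $C^{k-2}(\overline\Omega)$ for $k\geqslant2$. We use
three standard linear facts.

\begin{enumerate}
\item[(S)] \emph{Stokes problem} \cite[Theorem IV.6.1]{Gal}. For
$k\in\{0,2\}$ and $f\in H^k$, the equation $-\mu\Delta v+\nabla\pi=f$ has
a unique solution $(v,\pi)\in H^{k+2}_\sigma\times\underline H^{k+1}$, and
$\|v\|_{k+2}+\|\pi\|_{k+1}\lesssim\|f\|_k$.

\item[(T)] \emph{Transport equation.} Let $k\in\{3,4\}$,
$v\in C^0(\overline{I_T},H^4_\sigma)$, $h\in C^0(\overline{I_T},H^k)$ and
$\phi^0\in H^k$. The problem $\phi_t+v\cdot\nabla\phi=h$, $\phi(0)=\phi^0$
has a unique solution $\phi\in C^0(\overline{I_T},H^k)$, and
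\[
\|\phi(t)\|_k\lesssim\exp\Big(c\int_0^t\|v\|_4\,\mm d\tau\Big)
\Big(\|\phi^0\|_k+\int_0^t\|h\|_k\,\mm d\tau\Big).
\]
In $\mathbb R^3$ this is \cite[Theorems 3.14 and 3.19]{BCD}, where $v$
need not be solenoidal. For $\Omega$, extend $v$, $h$, $\phi^0$ and
restrict the solution. Uniqueness holds because the trajectories of $v$ do
not cross $\partial\Omega$.

\item[(M)] \emph{Maximal $L^2$-regularity.} Let $A$ be a positive
self-adjoint operator with compact inverse in a Hilbert space $\cH$. For
$z^0\in D(A)$ and $h\in L^2(I_T,\cH)$, the problem $z_t+Az=h$, $z(0)=z^0$
has a unique solution $z\in H^1(I_T,\cH)\cap L^2(I_T,D(A))$, and
\[
\int_0^t(\|z_\tau\|^2+\|Az\|^2)\,\mm d\tau
\leqslant\langle Az^0,z^0\rangle+\int_0^t\|h\|^2\,\mm d\tau
\qquad(t\leqslant T).
\]
To see this, expand in eigenvectors of $A$, then square and integrate each
scalar equation.
\end{enumerate}

\subsection{Growing mode of the linearized problem}

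Let $\cH$ be the closure of $H^2_\sigma$ in $L^2$, with inner product
$\langle v,w\rangle:=\int_\Omega\bar\rho\,v\cdot w\,\mm dx$ and norm
$\|\cdot\|$. Define the bounded operator $P:L^2\to\cH$ by
$\langle Pf,v\rangle=\int_\Omega f\cdot v\,\mm dx$ for all $v\in\cH$. Then
$P\nabla\pi=0$ for $\pi\in H^1$, and $P(\bar\rho v)=v$ for $v\in\cH$. Set
\[
Av:=-\mu P\Delta v\ \text{ on }D(A):=H^2_\sigma,\qquad
Bv:=gP(\bar\rho'v_3e_3),\qquad Q_\lambda:=\lambda^2+\lambda A-B .
\]
The operator $B$ is bounded and symmetric on $\cH$; we call its norm
$\kappa$. The operator $A$ is symmetric and positive, and the velocity in
(S) is the unique solution of $Av=Pf$. Thus $A$ is onto, hence
self-adjoint. Moreover $\|v\|_2\lesssim\|Av\|$, so $A^{-1}$ is compact.

\begin{pro}\label{pro:mode}
There are $\Lambda>0$ and $(\tilde\varrho,\tilde u,\tilde q)\in
H^4_0\times H^4_\sigma\times\underline H^3$ such that
$Q_\Lambda\geqslant0$, the function
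$e^{\Lambda t}(\tilde\varrho,\tilde u,\tilde q)$ solves \eqref{LRT}, and
\[
m_0:=\min\{\|\tilde\varrho\|_{L^1},\|\tilde u_{\mm h}\|_{L^1},
\|\tilde u_3\|_{L^1}\}>0 .
\]
\end{pro}

\begin{proof}
For $\lambda>0$, let $m(\lambda)$ be the least eigenvalue of
$Q_\lambda/\lambda=A+(\lambda-B/\lambda)$. The term in parentheses is
bounded and norm-continuous in $\lambda$, so $m$ is continuous. Clearly
$m(\lambda)>0$ for $\lambda^2>\kappa$. Take $0\ne\psi\in
C_c^\infty(\Omega)$ supported where $\bar\rho'>0$. The field
$v=(0,-\partial_3\psi,\partial_2\psi)\in D(A)$ has
$\langle Bv,v\rangle>0$, so $m(\lambda)<0$ for small $\lambda$. Hence
$m(\Lambda)=0$ for some $\Lambda>0$. This means that $Q_\Lambda\geqslant0$
and $Q_\Lambda\tilde u=0$ for some $0\neq\tilde u\in H^2_\sigma$.

Put $\tilde\varrho:=-\bar\rho'\tilde u_3/\Lambda$. Then
$A\tilde u=P(-\Lambda\bar\rho\tilde u-g\tilde\varrho e_3)$. By (S) with
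$k=2$, we have $\tilde u\in H^4_\sigma$, and there is
$\tilde q\in\underline H^3$ for which \eqref{LRT} holds. It follows that
$\tilde\varrho\in H^4_0$. Since
$\langle B\tilde u,\tilde u\rangle\geqslant\Lambda^2\|\tilde u\|^2>0$,
neither $\tilde\varrho$ nor $\tilde u_3$ vanishes identically. If
$\tilde u_{\mm h}=0$, the extension of $\tilde u_3$ by zero satisfies
$\partial_3\tilde u_3=0$ in $\mathbb R^3$ and has compact support. Then
$\tilde u_3=0$, which we have just excluded.
\end{proof}

The relations $Q_\Lambda\geqslant0$ and $Q_\Lambda\tilde u=0$ are the
variational characterization of the largest growth rate used in
\cite{JJ,JZ}.

\subsection{A right inverse of the linearized operator}

Let $\delta>0$, $T\geqslant1$ and $\theta(t):=\delta e^{\Lambda t}$. For
$1\leqslant t\leqslant T$ we use the spaces
\[
X_t:=H^1(I_t,H^4_\sigma)\cap H^2(I_t,H^2)\cap H^3(I_t,L^2),\qquad
Y_t:=H^1(I_t,H^2)\cap H^2(I_t,L^2),
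\]
and we equip $X_T$ and $Y_T$ with the complete norms
\[
[u]_X:=\sup_{1\leqslant t\leqslant T}\frac{\|u\|_{X_t}}{\theta(t)},\qquad
[f]_Y:=\sup_{1\leqslant t\leqslant T}\frac{\|f\|_{Y_t}}{\theta(t)^2}.
\]
For a Hilbert space $E$, the embedding
$H^1(I_t,E)\hookrightarrow C^0(\overline{I_t},E)$ is uniform in
$t\geqslant1$. Also $J(\theta^k)\leqslant\theta^k/(k\Lambda)$ for $k>0$.
Therefore, for $k=1,2$ and $M\geqslant 0$,
\begin{align}
\|h\|_{H^1(I_t,E)}\leqslant M\theta(t)^k\text{ on }[1,T]
&\ \Longrightarrow\ \|h(t)\|_E\lesssim M\theta(t)^k\text{ on }[0,T],
\label{rule1}\\
\|h(t)\|_E\leqslant M\theta(t)^k\text{ on }[0,T]
&\ \Longrightarrow\ \|Jh(t)\|_E+\|h\|_{L^2(I_t,E)}\lesssim M\theta(t)^k
\text{ on }[0,T].\label{rule2}
\end{align}

In the next statement, nothing is required of $f$ at $t=0$.

\begin{pro}\label{pro:lin}
There is a linear map $f\mapsto(w,\pi)=:(Sf,\Pi f)$ from $Y_T$ to
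$X_T\times H^1(I_T,\underline H^3)$ such that
\begin{equation}\label{lin}
\bar\rho w_t-\mu\Delta w+\nabla\pi=g\bar\rho'(Jw_3)e_3+f
\end{equation}
and
\begin{equation}\label{linest}
\|w\|_{X_t}+\|\pi\|_{H^1(I_t,H^3)}\lesssim[f]_Y\,\theta(t)^2
\qquad(1\leqslant t\leqslant T).
\end{equation}
\end{pro}

\begin{proof}
Put $F:=Pf\in H^2(I_T,\cH)$. We first solve the projected equation
\begin{equation}\label{proj}
w_t+Aw=BJw+F.
\end{equation}
The construction will be linear in $f$, so in the estimates we assume
$[f]_Y=1$. By \eqref{rule1}, $\|F\|+\|F_t\|\lesssim\theta^2$ on $[0,T]$.

\emph{(1) Initial values.} We need values $w^0,w^1,w^2\in D(A)$ for
$w,w_t,w_{tt}$ at $t=0$ that agree with \eqref{proj} and its time
derivative:
\begin{equation}\label{jet}
w^1+Aw^0=F(0),\qquad w^2+Aw^1=Bw^0+F_t(0).
\end{equation}
Since $B+\kappa\geqslant0$, the bounded symmetric operator
$G:=1+A^{-1}(B+\kappa)A^{-1}$ satisfies $G\geqslant1$ and is invertible on
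$\cH$. Define
\[
w^0:=A^{-1}G^{-1}\big(F(0)-A^{-1}F_t(0)\big),\quad
w^1:=A^{-1}\big((B+\kappa)w^0+F_t(0)\big),\quad w^2:=-\kappa w^0 .
\]
The second identity in \eqref{jet} is immediate. The first follows from
$w^1+Aw^0=GAw^0+A^{-1}F_t(0)$. Moreover $\|Aw^j\|\lesssim\delta^2$ for
$j=0,1,2$.

\emph{(2) Existence.} There is a unique
$z\in H^1(I_T,\cH)\cap L^2(I_T,D(A))$ with
\begin{equation}\label{z}
z_t+Az=B(w^1+Jz)+F_{tt},\qquad z(0)=w^2 .
\end{equation}
Indeed, replace $z$ on the right by $\zeta\in C^0(\overline{I_T},\cH)$,
and let $\Gamma\zeta$ be the solution given by (M). As $A\geqslant0$, we
have $\|\Gamma\zeta_1-\Gamma\zeta_2\|\leqslant\kappa T\,
J\|\zeta_1-\zeta_2\|$ on $[0,T]$, so a power of $\Gamma$ is a contraction.
Now set
\[
w:=w^0+tw^1+J^2z\in H^2(I_T,D(A))\cap H^3(I_T,\cH).
\]
The two sides of \eqref{proj} have the same second derivative by
\eqref{z}. They have the same value and first derivative at $t=0$ by
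\eqref{jet}. Hence \eqref{proj} holds.

\emph{(3) Growth.} Let $\gamma:=3\Lambda/2$, $\eta:=Jw$ and
$b:=w-\gamma\eta$. Then \eqref{proj} reads
\[
\eta_t=\gamma\eta+b,\qquad b_t+(\gamma+A)b+Q_\gamma\eta=F .
\]
Note that $Q_\gamma\geqslant Q_\Lambda+\gamma^2-\Lambda^2
\geqslant\Lambda^2$. The energy
$\mathcal E:=\|b\|^2+\langle Q_\gamma\eta,\eta\rangle$ satisfies
$\mathcal E(0)=\|w^0\|^2\lesssim\delta^4$ and
\[
\frac{\mm d\mathcal E}{\mm dt}
=2\gamma\langle Q_\gamma\eta,\eta\rangle
-2\langle(\gamma+A)b,b\rangle+2\langle F,b\rangle
\leqslant3\Lambda\mathcal E+c\,\delta^4e^{4\Lambda t}.
\]
Gronwall's inequality gives $\mathcal E\lesssim\theta^4$. In particular,
$\|Jw\|\lesssim\theta^2$ on $[0,T]$.

\emph{(4) Regularity.} Apply (M) successively to $w$, $w_t$ and $w_{tt}$.
The initial values are $w^0$, $w^1$, $w^2$, and the right-hand sides are
$BJw+F$, $Bw+F_t$, $Bw_t+F_{tt}$. Each right-hand side is $O(\theta(t)^2)$
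in $L^2(I_t,\cH)$: the first by step (3) and \eqref{rule2}, and each of
the others by the preceding application of (M). Thus
\[
\|w\|_{H^2(I_t,H^2)}+\|w\|_{H^3(I_t,L^2)}\lesssim\theta(t)^2 .
\]
Together with \eqref{rule1} and \eqref{rule2}, this shows that
$f^*:=f+g\bar\rho'(Jw_3)e_3-\bar\rho w_t$ is $O(\theta(t)^2)$ in
$H^1(I_t,H^2)$. By \eqref{proj}, $Aw=Pf^*$. Hence $w$ is the velocity of
the Stokes problem with force $f^*$; let $\pi$ be its pressure. Then
\eqref{lin} holds, and (S) with $k=2$ bounds $(w,\pi)$ in
$H^1(I_t,H^4\times H^3)$ by $c\theta(t)^2$.
\end{proof}

\subsection{Estimate of the nonlinear terms}

Let $(\varrho^{\mm a},u^{\mm a},q^{\mm a}):=
\theta(t)(\tilde\varrho,\tilde u,\tilde q)$. By \eqref{rule2}, there is
$K>0$, independent of $\delta$ and $T$, with
$[u^{\mm a}]_X\leqslant K/2$. Let
\[
\mathcal B:=\{u\in X_T~|~[u]_X\leqslant K\}.
\]
For $u\in\mathcal B$, let $\varrho[u]\in C^0(\overline{I_T},H^4)$ be the
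solution, given by (T), of
\begin{equation}\label{mass}
\varrho_t+u\cdot\nabla\varrho=-\bar\rho'u_3,\qquad
\varrho(0)=\delta\tilde\varrho,
\end{equation}
and define
\[
\cN(u):=gJ(u\cdot\nabla\varrho[u])e_3-\varrho[u]u_t
-(\bar\rho+\varrho[u])\,u\cdot\nabla u .
\]
Note that $\varrho[0]=\delta\tilde\varrho$ and $\cN(0)=0$.

\begin{pro}\label{pro:non}
If $\theta(T)\leqslant1$, then $\cN$ maps $\mathcal B$ into $Y_T$, and
\[
[\cN(u)-\cN(v)]_Y\lesssim[u-v]_X\qquad\text{for all }u,v\in\mathcal B .
\]
\end{pro}

\begin{proof}
Uniformly in $t\geqslant1$,
\begin{equation}\label{alg}
\|\phi\psi\|_{Y_t}\lesssim\|\phi\|_{Y_t}\|\psi\|_{Y_t},\qquad
\|u\|_{Y_t}+\|\nabla u\|_{Y_t}+\|u_t\|_{Y_t}\lesssim\|u\|_{X_t}.
\end{equation}
The second bound follows from the definitions. For the first,
$H^1(I_t,H^2)$ is an algebra. In
$(\phi\psi)_{tt}=\phi_{tt}\psi+2\phi_t\psi_t+\phi\psi_{tt}$, we bound
$\phi,\psi$ in $L^\infty(I_t,L^\infty)$, $\phi_t$ in $L^\infty(I_t,L^2)$,
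and $\psi_t$ in $L^2(I_t,L^\infty)$.

Put $y:=u-v$ and $d:=[y]_X$. By \eqref{rule1}, on $[0,T]$,
\[
\|(u,v)\|_4+\|(u_t,v_t)\|_2\lesssim\theta,\qquad
\|y\|_4+\|y_t\|_2\lesssim d\theta .
\]
In particular $\int_0^T\|(u,v)\|_4\,\mm dt\lesssim\theta(T)\leqslant1$, so
the exponential factor in (T) is bounded. The difference
$\sigma:=\varrho[u]-\varrho[v]$ solves
\begin{equation}\label{sigma}
\sigma_t+u\cdot\nabla\sigma=-y\cdot\nabla(\bar\rho+\varrho[v]),\qquad
\sigma(0)=0 .
\end{equation}
Apply (T) with $k=4$ to $\varrho[v]$, then with $k=3$ to $\sigma$, and
read the time derivatives from the equations. This gives
\[
\|\varrho[v]\|_4+\|\partial_t\varrho[v]\|_2\lesssim\theta,\qquad
\|\sigma\|_3+\|\sigma_t\|_2\lesssim d\theta .
\]
Consequently the function
\[
h:=u\cdot\nabla\varrho[u]-v\cdot\nabla\varrho[v]
=u\cdot\nabla\sigma+y\cdot\nabla\varrho[v]
\]
satisfies $\|h\|_2+\|h_t\|_0\lesssim d\theta^2$. By \eqref{sigma},
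$\sigma=-J(\bar\rho'y_3+h)$. Hence \eqref{rule2} yields
\begin{equation}\label{Ybounds}
\|Jh\|_{Y_t}\lesssim d\theta(t)^2,\qquad
\|\sigma\|_{Y_t}\lesssim d\theta(t),\qquad
\|\varrho[v]\|_{Y_t}\lesssim\theta(t).
\end{equation}
Here the last bound follows from the second one for the pair $(v,0)$ and
from $\|\delta\tilde\varrho\|_{Y_t}\lesssim\theta(t)$. Finally,
\[
\cN(u)-\cN(v)=g(Jh)e_3-\sigma(u_t+u\cdot\nabla u)-\varrho[v]y_t
-(\bar\rho+\varrho[v])(u\cdot\nabla y+y\cdot\nabla v).
\]
Multiplication by $\bar\rho$ is bounded on $Y_t$, uniformly in $t$. So
\eqref{alg}, \eqref{Ybounds} and $\theta\leqslant1$ show that each term on
the right is $O(d\theta(t)^2)$ in $Y_t$.
\end{proof}

\subsection{Construction of unstable solutions and escape times}

Let $\epsilon_0\in(0,e^{-\Lambda}]$ be a constant, to be fixed in
\eqref{eps}. Put $\delta_0:=\epsilon_0$ and
$\varepsilon:=m_0\epsilon_0/2$. For $\delta\in(0,\delta_0)$, the times
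$T^\delta>0$ and $T=T^\delta+1$ of Theorem \ref{thm} satisfy
\[
\theta(T^\delta)=\epsilon_0,\qquad\theta(T)=e^\Lambda\epsilon_0\leqslant1 .
\]

\emph{Existence.} Define $\Phi(u):=u^{\mm a}+S\cN(u)$ on $\mathcal B$. By
\eqref{linest}, $[Sf]_X\lesssim\theta(T)[f]_Y$. Proposition \ref{pro:non}
therefore gives
\[
[\Phi(u)-\Phi(v)]_X\leqslant C_1\epsilon_0[u-v]_X,\qquad
[\Phi(0)]_X=[u^{\mm a}]_X\leqslant K/2,
\]
with $C_1$ independent of $\delta$ and $\epsilon_0$. If
$C_1\epsilon_0\leqslant1/2$, then $\Phi$ is a contraction of $\mathcal B$
into itself. Let $u$ be its fixed point, and set
\[
w:=S\cN(u)=u-u^{\mm a},\qquad \varrho:=\varrho[u],\qquad
q:=q^{\mm a}+\Pi\cN(u).
\]
Then $(\varrho,u,q)\in
C^0(\overline{I_T},H^4\times H^4_\sigma\times\underline H^3)$ and
$u_t\in C^0(\overline{I_T},H^2_\sigma)$. Subtracting
$\varrho^{\mm a}_t=-\bar\rho'u^{\mm a}_3$ from \eqref{mass} and
integrating in time, we get
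\begin{equation}\label{rhodiff}
\varrho-\varrho^{\mm a}=-\bar\rho'Jw_3-J(u\cdot\nabla\varrho).
\end{equation}
Thus \eqref{lin} with $f=\cN(u)$ becomes
\[
\bar\rho w_t-\mu\Delta w+\nabla(q-q^{\mm a})
=-g(\varrho-\varrho^{\mm a})e_3-\varrho u_t
-(\bar\rho+\varrho)u\cdot\nabla u .
\]
Adding the momentum equation in \eqref{LRT} for
$(\varrho^{\mm a},u^{\mm a},q^{\mm a})$ gives \eqref{RT}$_2$. Since
\eqref{mass} is \eqref{RT}$_1$, we have a classical solution of the RT
problem.

\emph{Error estimate and escape.} Proposition \ref{pro:non} with $v=0$
gives $[\cN(u)]_Y\lesssim1$. By \eqref{linest} and \eqref{rule1},
$\|w\|_4+\|q-q^{\mm a}\|_3\lesssim\theta^2$. Also
$\|u\cdot\nabla\varrho\|_3\lesssim\|u\|_3\|\varrho\|_4\lesssim\theta^2$,
so \eqref{rhodiff} and \eqref{rule2} give
$\|\varrho-\varrho^{\mm a}\|_3\lesssim\theta^2$. This proves
\eqref{error}, with $C$ independent of $\delta$ and $\epsilon_0$. We now
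put $C_2:=C|\Omega|^{1/2}$ and fix
\begin{equation}\label{eps}
\epsilon_0:=\min\Big\{e^{-\Lambda},\ \frac1{2C_1},\ \frac{m_0}{2C_2},\
\frac{\inf_\Omega\bar\rho}{2\|\tilde\varrho\|_{L^\infty}}\Big\}.
\end{equation}
For $\chi=\varrho$, $u_{\mm h}$ or $u_3$, the estimate \eqref{error} gives
\[
\|\chi(T^\delta)\|_{L^1}\geqslant m_0\epsilon_0-C_2\epsilon_0^2
\geqslant m_0\epsilon_0/2=\varepsilon ,
\]
which is \eqref{escape}.

\emph{Initial data.} We have $\varrho(0)=\delta\tilde\varrho$, so
\eqref{data} holds with
$(u^{\mm r},q^{\mm r}):=\delta^{-2}(w,q-q^{\mm a})|_{t=0}$. The uniform
bound on this pair is \eqref{error} at $t=0$. By \eqref{eps},
$\varrho^0+\bar\rho\geqslant\frac12\inf\bar\rho$. Evaluating
\eqref{RT}$_2$ at $t=0$, we find
\[
u^0\cdot\nabla u^0+
\frac{\nabla q^0-\mu\Delta u^0+g\varrho^0e_3}{\varrho^0+\bar\rho}
=-u_t(0)\in H^2_\sigma .
\]
The divergence of this identity is \eqref{comp1}. Its trace gives
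\eqref{comp2}, because $u^0|_{\partial\Omega}=0$.

\emph{Uniqueness.} Let $(\hat\varrho,\hat u,\hat q)$ be another solution
in the same class with the same data. The densities
$\rho=\bar\rho+\varrho$ and $\hat\rho=\bar\rho+\hat\varrho$ are constant
along trajectories, so both are at least $\frac12\inf\bar\rho$. Hence
$\hat u_t\in C^0(\overline{I_T},H^2)$ by \eqref{RT}$_2$. For
$\sigma:=\varrho-\hat\varrho$ and $y:=u-\hat u$, we subtract the equations
and test with $(\sigma,y)$:
\begin{align*}
&\frac12\frac{\mm d}{\mm dt}\int_\Omega(\sigma^2+\rho|y|^2)\,\mm dx
+\mu\|\nabla y\|_0^2\\
&\qquad=-\int_\Omega\big(\rho\,y\cdot\nabla\hat u
+\sigma(\hat u_t+\hat u\cdot\nabla\hat u+ge_3+\nabla\hat\rho)\big)
\cdot y\,\mm dx .
\end{align*}
The coefficients on the right are bounded, so Gronwall's inequality gives
$(\sigma,y)=0$. Then $\nabla q=\nabla\hat q$, and $q=\hat q$ since both
have mean zero. Theorem \ref{thm} is proved. \qed

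\begin{rem}\label{rem:dep}
The corrector in \eqref{data} must in general depend on $\delta$. Let
$\bar\rho$ be affine, and suppose that \eqref{comp1} holds for all small
$\delta$ with one pair $(u^{\mm r},q^{\mm r})$. For $v\in H^4_\sigma$, put
$R(v):=\dv(v\cdot\nabla v)$. Two integrations by parts give
$\int_\Omega|x|^2R(v)\,\mm dx=2\|v\|_0^2$, so $R(v)=0$ only if $v=0$. By
\eqref{comp1},
\[
(\bar\rho+\delta\tilde\varrho)^2R(\delta\tilde u+\delta^2u^{\mm r})
\]
is, at almost every point, a polynomial in $\delta$ of degree at most
three. This forces $R(u^{\mm r})=0$, hence $u^{\mm r}=0$, and then
$\tilde\varrho^2R(\tilde u)=0$. On the other hand, eliminating the
pressure from \eqref{LRT} gives the elliptic equation
\[
\Lambda\mu\Delta^2\tilde u_3=\Lambda^2\dv(\bar\rho\nabla\tilde u_3)
-g\bar\rho'(\partial_1^2+\partial_2^2)\tilde u_3,
\]
whose coefficients are analytic. So $\tilde u_3$ is analytic in $\Omega$,
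and $\tilde\varrho\neq0$ almost everywhere. Thus $R(\tilde u)=0$ and
$\tilde u=0$, a contradiction.
\end{rem}

\end{document}
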